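\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\def\eps{\varepsilon}
\def\lam{\lambda}
\def\g{\gamma}
\def\bb{\widetilde\lambda}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}\,}
\def\Var{{\rm Var}\,}
\def\one{{\bf 1}}
\def\navg{n^{\rm avg}}

\title{Sharp Average Case Bounds and Weak Tractability\\
for Arbitrary Tensor Product Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $d$-variate tensor product problems in the average case setting,
for the normalized error criterion and arbitrary linear functionals. The
univariate factors may differ, and their covariance operators need only have
finite trace. We show that the Chebyshev bound of Lifshits, Papageorgiou and
Wo\'zniakowski on the information complexity $\navg(\eps,d)$ becomes two-sided
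once the univariate spectra are truncated. The resulting quantity $N(\eps,d)$
is built from power sums of univariate eigenvalues and satisfies
\[
\navg(\eps,d)\le N(\eps,d)\le C\,\navg(\eps,d)^{\,2+C/\ln\eps^{-1}}
\]
for all problems, all $d$ and all $\eps\in(0,1)$, with an absolute constant
$C$. As $\eps\to0$, both the number $2$ and the order of the correction are
optimal. A companion formula gives $\ln\navg(\eps,d)$ up to absolute factors
on the whole range of $\eps$.

We obtain necessary and sufficient conditions for weak, $(s,t)$-weak and
uniform weak tractability with no assumption on the eigenvalues. We make the
$(s,t)$-weak criterion explicit for Korobov kernels with arbitrary weights
$g_k\in(0,1]$ and smoothness parameters $r_k>\frac12$.
\end{abstract}

\section{Introduction}\label{s1}

The difficulty of approximating a random function of $d$ variables is measured
by the information complexity $\navg(\eps,d)$. This is the least number of
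linear functionals with which the average error can be reduced by the factor
$\eps$. For a tensor product problem the data are $d$ univariate spectra,
whereas $\navg(\eps,d)$ is defined through the decreasing rearrangement of all
their products. One would like to read the complexity, and hence tractability,
directly from the univariate spectra.

Besides polynomial and quasi-polynomial tractability, see \cite{NW08,LPW}, the
following notions are in use:
\begin{itemize}
\item \emph{$(s,t)$-weak} tractability \cite{SW}, when
$\ln\navg(\eps,d)=o(\eps^{-s}+d^{\,t})$,
\item \emph{weak} tractability, which is the case $s=t=1$,
\item \emph{uniform weak} tractability \cite{Si}, when this holds for all
$s,t>0$.
\end{itemize}

Let $\lam(k,1)\ge\lam(k,2)\ge\cdots$ be the eigenvalues of the $k$th factor.
The main results of Lifshits, Papageorgiou and Wo\'zniakowski
\cite[Theorems 6--8]{LPW} characterize strong polynomial, polynomial and
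quasi-polynomial tractability through the power sums $\sum_j\lam(k,j)^\tau$.
For weak tractability they give the sufficient condition
\begin{equation}\label{old}
\lim_{d\to\infty}\frac1d\sum_{k=1}^d\sum_{j\ge2}
\left(\frac{\lam(k,j)}{\lam(k,1)}\right)^\tau=0
\quad\mbox{for some }\tau\in(0,1).
\end{equation}

Xu \cite{Xu} and Khartov \cite{Kh2} later completed the quasi-polynomial
criterion for Korobov kernels with $\inf_kr_k>\frac12$, and \cite{Kh2} also
simplified the general one. Khartov \cite{Kh1} studied the asymptotics of
$\ln\navg(\eps,d)$ for fixed $\eps$ and $d\to\infty$. Weak tractability of
homogeneous problems is treated in \cite{NW08,PP}. The closest result for
non-homogeneous problems is due to Chen, Wang and Zhang \cite{CWZ}. They
characterize $(s,t)$-weak tractability when $\lam(k,2)/\lam(k,1)$ is comparable
to a decreasing sequence and
$\sup_k\sum_{j\ge2}(\lam(k,j)/\lam(k,2))^{\tau_0}<\infty$ for some $\tau_0<1$.
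We know of no earlier criterion for arbitrary spectra.

In this paper we estimate the complexity itself from both sides, for every
tensor product problem and every pair $(\eps,d)$. Section \ref{s2} fixes the
setting. Section \ref{s3} contains bounds for product measures on finite sets.
Section \ref{s4} contains the main results, Theorems
\ref{t:main}--\ref{t:wt}. To state them, put
$p_k(j)=\lam(k,j)/\sum_i\lam(k,i)$.
\begin{itemize}
\item The bound of \cite[Lemma 1]{LPW}, applied to optimally truncated spectra,
overestimates $\ln\navg(\eps,d)$ by at most the factor
$2+O(1/\ln\eps^{-1})$ and an additive constant. This factor is optimal.
\item A formula in the truncated power sums gives $\ln\navg(\eps,d)$ up to
absolute factors, for all $\eps\in(0,1)$ and $d\in\N$.
\item Weak tractability holds iff, for every $\delta>0$,
\[
d^{\,2}\sum_{k=1}^d\ \sum_{j>e^{\delta d}}p_k(j)\to0
\quad\mbox{and}\quad
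\frac1{\ln d}\sum_{k=1}^d\ln\sum_{j\le e^{\delta d}}
p_k(j)^{1-\frac{\ln d}{\delta d}}\to0 .
\]
There are equally general criteria for $(s,t)$-weak and uniform weak
tractability.
\end{itemize}
In Section \ref{s5} we treat Korobov kernels, allowing $r_k$ to approach
$\frac12$. In Section \ref{s6} we compare the new conditions with earlier ones.

Several ideas come from probability and information theory. Truncated
exponential moments were used to estimate tails and quantiles of sums of
independent variables by Hahn and Klass \cite{HK} and by Klass and Nowicki
\cite{KN}; see also \cite{HM}. The link between such sums and $\navg(\eps,d)$
is developed in \cite{Kh1}. A quantile, however, describes the size of the last
eigenvalue used, not the number of eigenvalues used. Passing from one to the
other costs a term of order $\ln\eps^{-1}$, which may be much larger than
$\ln\navg(\eps,d)$, so we count directly. Our counting adapts the stopping
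argument of Hoffmann-J{\o}rgensen \cite{HJ} and the change of measure of
Shannon, Gallager and Berlekamp \cite{SGB}.

\section{Problem setting}\label{s2}

Let $S=\{S_d\}$ be a sequence of continuous linear operators $S_d:F_d\to H_d$,
where the separable Banach space $F_d$ carries a zero-mean Gaussian measure and
$H_d$ is a Hilbert space. We call $S$ a tensor product problem if the covariance
operator of the induced measure on $H_d$ has the eigenvalues
\[
\prod_{k=1}^d\lam(k,z_k),\qquad z=(z_1,\dots,z_d)\in\N^d,
\]
where $\lam(k,1)\ge\lam(k,2)\ge\cdots\ge0$ and
$0<\Lambda(k):=\sum_j\lam(k,j)<\infty$. Indices of zero eigenvalues are
discarded throughout. We write
\[
p_k(j)=\frac{\lam(k,j)}{\Lambda(k)},\qquad
\bb(k,j)=\frac{\lam(k,j)}{\lam(k,1)},
\]
and let $P_d$ be the product of the probability distributions $p_1,\dots,p_d$.

The least squared average error attainable with $n$ continuous linear
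functionals is the sum of all but the $n$ largest eigenvalues, see
\cite[Chapter 6]{NW08}. For the normalized error criterion this gives
\begin{equation}\label{def}
\navg(\eps,d)=\min\{\#A:\ P_d(A)\ge1-\eps^2\},\qquad\eps\in(0,1).
\end{equation}
This function is non-increasing in $\eps$. It is non-decreasing in $d$, as one
sees by projecting $A$. For $s,t>0$, the problem is $(s,t)$-weakly tractable iff
\[
\lim_{\eps^{-1}+d\to\infty}\frac{\ln\navg(\eps,d)}{\eps^{-s}+d^{\,t}}=0.
\]

A \emph{box} is a finite set $B=\prod_{k=1}^d\{1,\dots,m_k\}$. We put
\[
m(B)=\sum_{k=1}^d(m_k-1),\qquad
Z_B(\tau)=\prod_{k=1}^d\sum_{j=1}^{m_k}p_k(j)^\tau,
\]
so that $Z_B(1)=P_d(B)$. The central quantity of the paper is
\begin{equation}\label{N}
N(\eps,d)=\inf_{B:\ Z_B(1)\ge1-\eps^2}\ \ \inf_{0\le\tau<1}
\left(\frac{Z_B(\tau)}{(Z_B(1)-1+\eps^2)^\tau}\right)^{1/(1-\tau)},
\end{equation}
with $0^0=1$ and $1/0=\infty$.

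One chain of boxes is of special use. List the pairs $(k,j)$ with $k\le d$ and
$j\ge2$ by non-increasing $\bb(k,j)$, always placing $(k,j)$ before $(k,j+1)$.
The \emph{standard box} $B_i$ retains the first $i$ pairs, so $m(B_i)=i$.

A set $A$ is a \emph{lower set} if $z\in A$ and $z'\le z$ coordinatewise imply
$z'\in A$. We write $\one=(1,\dots,1)$. Letters $C$ and $c$ denote positive
constants whose values may change.

\section{General Bounds}\label{s3}

In this section $P$ is a product probability on a box $B$, with positive
non-increasing marginals $P_k$. We write $p(z)=P(\{z\})$ and
$Z(\tau)=\sum_{z\in B}p(z)^\tau$, and we fix a real number
$m\ge\max(1,m(B))$. For $\eta\in[0,1)$ let
\[
n_P(\eta)=\min\{\#A:\ P(A)\ge1-\eta\},\qquad
N_P(\eta)=\inf_{0\le\tau<1}\big(Z(\tau)\,\eta^{-\tau}\big)^{1/(1-\tau)}.
\]
The minimum is attained at a lower set: take points by decreasing probability
and break ties by increasing coordinate sum. Note that $Z(\tau)\ge1$ for
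$\tau\le1$.

The first lemma is the Chebyshev bound of \cite[Lemma 1]{LPW}.

\begin{lemma}\label{l:cheb}
We have $n_P(\eta)\le N_P(\eta)$.
\end{lemma}

{\bf Proof.} For $\eta=0$ both sides equal $\#B$. Otherwise let
$u=(\eta/Z(\tau))^{1/(1-\tau)}$. The points with $p(z)\le u$ have total
probability at most $u^{1-\tau}Z(\tau)=\eta$. The other points number at most
$Z(\tau)u^{-\tau}=(Z(\tau)\eta^{-\tau})^{1/(1-\tau)}$. \hfill$\Box$
\bigskip

A first converse follows by cutting each point into pieces that lie in an
optimal set.

\begin{lemma}\label{l:cut}
Let $\eta=e^{-L}\in(0,1)$ and $n\ge n_P(\eta)$. Then
\begin{itemize}
\item[\rm(a)] $n_P(\eta^i)\le(2nm)^i$ for all $i\in\N$;
\item[\rm(b)] if $\tau\in(0,1)$ and $(2nm)^{1-\tau}\le\eta^{-2\tau/3}$, then
$Z(\tau)\le(2n)^{1-\tau}3^\tau$;
\item[\rm(c)] $\ln N_P(\eta)\le\ln(2n)+\frac32\big(1+\frac{\ln3}L\big)\ln(2nm)$.
\end{itemize}
\end{lemma}

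{\bf Proof.} Take a lower set $A$ with $\#A\le n$ and $P(A)\ge1-\eta$. It
contains $\one$. For an interval $I$, let $z_I$ agree with $z$ on $I$ and equal
$1$ elsewhere. Put $k_0=0$. Given $k_i$, let $k_{i+1}$ be the least $k>k_i$ with
$z_{(k_i,k]}\notin A$, and stop if there is no such $k$. Let $G=G(z)$ be the last
$i$ for which $k_i$ is defined.

The event $\{G\ge i,\ k_i=k\}$ depends only on $z_1,\dots,z_k$. On this event,
$G\ge i+1$ forces $z_{(k,d]}\notin A$. The latter event is independent of
$z_1,\dots,z_k$ and implies $z\notin A$. Hence
\[
P(G\ge i)\le\eta^i .
\]
A point with $G=j$ is determined by the $j$ pairs $(k_i,z_{k_i})$, in which
$z_{k_i}\ge2$, and by the $j+1$ points $z_{(k_{i-1},k_i)}$, $1\le i\le j$, and
$z_{(k_j,d]}$, all of which lie in $A$. Hence
\[
\#\{G=j\}\le n^{j+1}m^j=2n\cdot2^{-j-1}(2nm)^j .
\]
The set $\{G<i\}$ proves (a).

For (b), two applications of H\"older's inequality give
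\begin{align*}
Z(\tau)&\le\sum_{j\ge0}(\#\{G=j\})^{1-\tau}P(G=j)^\tau\\
&\le(2n)^{1-\tau}\sum_{j\ge0}(2^{-j-1})^{1-\tau}
\big(\eta^{-2j/3}P(G=j)\big)^\tau
\le(2n)^{1-\tau}\big(\E\eta^{-2G/3}\big)^\tau .
\end{align*}
Comparison with the geometric distribution yields
$\E\eta^{-2G/3}\le(1-\eta)/(1-\eta^{1/3})\le3$. This proves (b). For (c), use (b)
with $\tau/(1-\tau)=3\ln(2nm)/(2L)$. \hfill$\Box$
\bigskip

To reach the optimal exponent we use the product probabilities
\[
Q_\tau(\{z\})=p(z)^\tau/Z(\tau),\qquad\tau\ge0.
\]
We call $v$ a median of $X$ if both $X\le v$ and $X\ge v$ have probability at
least $\frac12$.

\begin{lemma}\label{l:win}
Let $b\ge\ln(8m)$, let $X(z)=\tau\ln(p(\one)/p(z))$, and let $v$ be a median of
$X$ under $Q_\tau$. Then
\[
Q_\tau(v\le X\le v+b)\ge\frac b{28(v+b)} .
\]
\end{lemma}

{\bf Proof.} All probabilities refer to $Q=Q_\tau$. We have $X=\sum_kX_k$ with
independent $X_k=\tau\ln(P_k(1)/P_k(z_k))\ge0$. A value $z_k=j$ with $X_k>b$ has
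$j\ge2$ and probability at most $e^{-b}$. Thus
\begin{equation}\label{big}
\sum_kQ(X_k>b)\le me^{-b}\le\tfrac18 .
\end{equation}
Let $Y_k=\min(X_k,b)$ and $\mu=\sum_k\E Y_k$. The sum of the $Y_k$ has variance
at most $b\mu$ and is at most $v$ with probability at least $\frac12$.
Chebyshev's inequality gives $\mu\le v+\sqrt{2b\mu}\le v+b+\mu/2$. Hence
$\mu\le2(v+b)$.

Let $W=[v,v+b]$ and $\kappa=Q(X\in W)$. Let $f$ be $0$ to the left of $W$, $1$ to
the right of $W$, and $(x-v)/b$ on $W$. Then
\[
\Var f(X)\ge Q(X\le v)\,Q(X\ge v+b)\ge\tfrac12\left(\tfrac12-\kappa\right).
\]
Let $X^{(k)}$ be obtained from $X$ by replacing $X_k$ with an independent copy
$X_k'$. The Efron--Stein inequality \cite{St} states that
\[
\Var f(X)\le\tfrac12\sum_k\E\big(f(X)-f(X^{(k)})\big)^2 .
\]
By \eqref{big}, the events $\max(X_k,X_k')>b$ contribute at most $\frac18$ to the
right side. Outside such an event $|X-X^{(k)}|\le b$, so the difference vanishes
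unless $X\in W$ or $X^{(k)}\in W$. These two possibilities are symmetric, and the
squared difference is at most $(Y_k+Y_k')/b$, where $Y_k'=\min(X_k',b)$.
Therefore
\[
\frac14-\frac\kappa2
\le\frac18+\frac1b\,\E\Big[1_{\{X\in W\}}\sum_k(Y_k+Y_k')\Big]
\le\frac18+\kappa\,\frac{v+b+\mu}b
\le\frac18+3\kappa\,\frac{v+b}b .
\]
Since $v\ge0$, the claim follows. \hfill$\Box$
\bigskip

We will select $\tau$ as follows. Suppose that $V_\tau(z)$ is continuous in $\tau$
for each $z$. As $B$ is finite, the sets
\[
\{\tau:\ Q_\tau(V_\tau\ge0)\ge\tfrac12\}\quad\mbox{and}\quad
\{\tau:\ Q_\tau(V_\tau\le0)\ge\tfrac12\}
\]
are closed, and together they contain every $\tau$. So an interval that meets
both sets contains a $\tau$ for which $0$ is a median of $V_\tau$ under $Q_\tau$.

\begin{lemma}\label{l:sharp}
Let $\eta=e^{-L}$, $n\ge n_P(\eta)$, $b\ge\ln(8m)$, and put
\[
a=b+\ln n,\qquad K=2\ln(56\,a/b).
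\]
If $L>K$ then
\[
\ln N_P(\eta)\le\frac{a+K}{1-K/L}.
\]
\end{lemma}

{\bf Proof.} Let $y=n/\eta$. Splitting $B$ into an optimal set and its
complement, we get
\begin{equation}\label{dual}
\sum_z\min(1,yp(z))\le2n,\qquad P\big(yp(z)\le1\big)\le2\eta<\tfrac12 .
\end{equation}
Let $V_\tau(z)=(1-\tau)b-\tau\ln(yp(z))$. Then $V_0=b>0$, while
$Q_1(V_1\ge0)<\frac12$ by \eqref{dual}. Hence there is $\tau\in(0,1)$ for which
$0$ is a median of $V_\tau$ under $Q_\tau$.

In the notation of Lemma \ref{l:win} we have $V_\tau=X-v$, where
\[
v+b=\tau\ln(yp(\one))+\tau b\le\tau(a+L).
\]
That lemma gives
\begin{equation}\label{kap}
\kappa:=Q_\tau(0\le V_\tau\le b)\ge\frac b{28\,\tau(a+L)} .
\end{equation}
If $0\le V_\tau(z)\le b$ then $e^{-b}\le yp(z)\le e^{(1-\tau)b/\tau}$, and so
\[
\min(1,yp(z))\ge e^{-(1-\tau)b}\,(yp(z))^\tau .
\]
By \eqref{dual}, $2n\ge\kappa\,e^{-(1-\tau)b}\,y^\tau Z(\tau)$. With
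$K_0=\ln(2/\kappa)$ this reads
\begin{equation}\label{key}
\ln Z(\tau)+\tau L\le(1-\tau)a+K_0 .
\end{equation}

Since $Z(\tau)\ge1$, inequality \eqref{key} implies $\tau(a+L)\le a+K_0$. We
insert this in \eqref{kap} and use $a>2$ to obtain
\[
e^{K_0}\le56\,\frac{a+K_0}b\le56\,\frac ab\,e^{K_0/2}.
\]
Thus $K_0\le K$, and then $(1-\tau)(a+L)\ge L-K$. Dividing \eqref{key} by
$1-\tau$, we conclude that
\[
\ln N_P(\eta)\le a+K\,\frac{a+L}{L-K}=\frac{a+K}{1-K/L}.
\]
This completes the proof. \hfill$\Box$
\bigskip

When only a small probability has to be captured, exponents $\tau>1$ take over.

\begin{lemma}\label{l:small}
Let $0<\beta\le\frac12$ and $R\ge\ln(1+m)$. If
$Z(\tau)\ge\beta^\tau e^{-(\tau-1)R}$ for all $\tau>1$, then
$\ln n_P(1-\beta)\le CR$ with an absolute constant $C$.
\end{lemma}

{\bf Proof.} Let $I_\tau(z)=-\ln Q_\tau(\{z\})$. At most $e^x$ points satisfy
$I_\tau\le x$. So we are done if $Q_1(I_1\le R)\ge\frac12$.

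Suppose next that $Q_\tau(I_\tau\le R)<\frac12$ for all $\tau\ge1$. As
$\tau\to\infty$, $Q_\tau$ tends to the uniform distribution on the points of
maximal probability. Hence there are at least $e^R$ such points. Moreover
$p(\one)=\lim Z(\tau)^{1/\tau}\ge\beta e^{-R}$. Thus
$n_P(1-\beta)\le\lceil e^R\rceil$.

In the remaining case, $R$ is a median of $I_\tau$ under $Q_\tau$ for some
$\tau>1$. We have $I_\tau=X+I_\tau(\one)$ and $I_\tau(\one)\ge0$. Lemma
\ref{l:win}, with $b=R+\ln8$ and $v\le R$, shows that the set
$\{R\le I_\tau\le R+b\}$ has $Q_\tau$-probability at least $1/56$. On this set
\[
\frac{p(z)}{Q_\tau(\{z\})}=Z(\tau)^{1/\tau}e^{(1-1/\tau)I_\tau(z)}\ge\beta .
\]
Hence $n_P(1-\beta/56)\le8e^{2R}$. Since
$(1-\beta/56)^{112}\le e^{-2\beta}\le1-\beta$, Lemma \ref{l:cut}(a) gives
$n_P(1-\beta)\le(16e^{3R})^{112}$. Finally, $R\ge\ln2$. \hfill$\Box$

\section{Tensor Product Problems}\label{s4}

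\subsection{Two-Sided Bounds}

Let $m^*(\eps,d)$ be the least value of $m(B)$ among boxes with
$P_d(B)\ge1-\eps^2/2$. It is at most the sum of the $d$ univariate complexities
for the error $\eps/\sqrt{2d}$.

\begin{thm}\label{t:main}
Consider an arbitrary tensor product problem. Let $d\in\N$ and $\eps\in(0,1)$,
and write $n=\navg(\eps,d)$, $N=N(\eps,d)$, $\ell=\ln\eps^{-1}$.
\begin{itemize}
\item We have
\begin{equation}\label{m1}
\ln n\le\ln N\le\left(7+\frac3\ell\right)\ln n,
\end{equation}
and for $\ell>5$ also
\begin{equation}\label{m2}
\ln N\le\frac{2\ln n+12}{1-5/\ell}.
\end{equation}
Consequently $n\le N\le C\,n^{2+C/\ell}$ with an absolute constant $C$. These
bounds remain true if only standard boxes are allowed in \eqref{N}.
\item For every sufficiently small $\eps$ there are problems and dimensions with
arbitrarily large $n$ and $N\ge c\,n^{2+1/\ell}$, where $c>0$ is absolute.
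\item Along any sequence of problems, dimensions and errors with $\eps\to0$,
$n\to\infty$ and $\ln(1+m^*(\eps,d))=o(\ln n)$, we have $\ln N/\ln n\to1$.
\end{itemize}
\end{thm}

{\bf Proof.} For a box with $P_d(B)\ge1-\eps^2$ put
\[
P=P_d(\,\cdot\mid B),\qquad\eta_B=1-\frac{1-\eps^2}{P_d(B)}\in[0,\eps^2].
\]
The inner infimum in \eqref{N} equals $N_P(\eta_B)$. Moreover
$n\le n_P(\eta_B)$, with equality if $B$ contains an optimal set for
\eqref{def}. Lemma \ref{l:cheb} therefore gives $n\le N$.
\medskip

1. \emph{Upper bounds on $N$.} Give each pair $(k,j)$, $j\ge2$, its position in
the list that defines the standard boxes, and give $(k,1)$ the position $0$.
Order the points $z$ by decreasing probability, and break ties by the increasing
sum of the positions of the pairs $(k,z_k)$. The first $n$ points form an optimal
lower set $A$.

Let $i\le n-1$ be the number of points of $A$ that differ from $\one$ in exactly
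one coordinate. These points correspond to the first $i$ pairs of the list. As
$A$ is a lower set, $A\subset B_i$. For $B=B_i$ we thus have
\begin{equation}\label{box}
n_P(\eta_B)=n,\qquad m(B)\le n-1 .
\end{equation}
If $n=1$ or $\eta_B=0$ then $A=B$, and $\tau=0$ gives $N=n$. Otherwise take
$m=n-1$ and $L=\ln\eta_B^{-1}\ge2\ell$. Since $2n\le n^2$ and $2nm\le n^3$, Lemma
\ref{l:cut}(c) yields
\begin{equation}\label{crude}
\ln N\le\left(\frac{13}2+\frac{9\ln3}{2L}\right)\ln n,
\end{equation}
which implies \eqref{m1}. Lemma \ref{l:sharp} with $b=\ln(8n)$ has $a\le2b$ and
$K\le2\ln112<9.5$, and it gives \eqref{m2}. Using \eqref{m1} for $\ell\le10$ and
\eqref{m2} for $\ell>10$, we obtain $N\le e^{24}n^{2+53/\ell}$.
\medskip

2. \emph{Optimality.} Fix a small $\eps$ and define $\mu$ by
$(1+\mu)e^{-\mu}=1-\eps^2$. Then $\mu\sim\sqrt2\,\eps$ as $\eps\to0$. For large
$d$ take $p_k=(1-q,q)$, $k\le d$, where
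\[
(1-q)^d+dq(1-q)^{d-1}=1-\eps^2 .
\]
Then $n=d+1$, and $dq\to\mu$ as $d\to\infty$. Consider a box allowed in
\eqref{N}, and let $i$ be the number of its coordinates with $m_k=2$. From
$(1-q)^{d-i}\ge1-\eps^2$ we get $(d-i)q\le2\eps^2$. So for large $d$ we have
$i\ge d/2$ and $|iq-\mu|\le3\eps^2$.

Put $x=2+1/\ell$. Let $Q$ be the product probability on $B$ under which each of
these $i$ coordinates equals $2$ with probability $x/i$. Its entropy
$H=-\sum_zQ(\{z\})\ln Q(\{z\})$ is at least $x\ln(i/x)$. Its relative entropy
with respect to $P$ is
\[
D=x\ln\frac x{iq}+(i-x)\ln\frac{1-x/i}{1-q}=2\ell-(1-\ln2)+o(1).
\]
Here $o(1)$ tends to zero, uniformly over the boxes, when first $d\to\infty$ and
then $\eps\to0$. Thus $D\le2\ell\le\ln\eta_B^{-1}$ for small $\eps$ and large
$d$. Jensen's inequality gives $\ln Z(\tau)\ge(1-\tau)H-\tau D$, and so
$\ln N_P(\eta_B)\ge H$. Hence $N\ge(d/(2x))^x\ge c\,n^x$.
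\medskip

3. \emph{Asymptotic exactness.} Take a box that attains $m^*=m^*(\eps,d)$. Then
$\eta_B\ge\eps^2/2$. Intersecting an optimal set with $B$ shows that
$n_P(2\eps^2)\le n$. Since $\ln Z(\tau)\ge0$,
\[
\ln N\le\ln N_P(\eps^2/2)\le\frac{2\ell+\ln2}{2\ell-\ln2}\,\ln N_P(2\eps^2).
\]
Apply Lemma \ref{l:sharp} with $\eta=2\eps^2$, $m=1+m^*$ and
$b=\ln(8m)+\ell^{-1}\ln n$. Then $a=(1+o(1))\ln n$ and
$a/b\le1+\min(\ell,\ln n)$. So $K$ is both $o(\ell)$ and $o(\ln n)$, and
$\ln N\le(1+o(1))\ln n$. \hfill$\Box$
\bigskip

By \eqref{m1}, $\navg\le N\le(\navg)^{12}$ for $\eps\le\frac12$. Thus $N$ may
replace $\navg$ in the definition of each tractability notion mentioned in
Section \ref{s1}, also when $\eps^{-1}$ is replaced there by $1+\ln\eps^{-1}$.

The optimality statement concerns the bound $N$; we make no claim about other
formulas. The loss reflects a jump of the complexity itself. In step 2 we have
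$\navg(\eps,d)=d+1$, whereas $\navg(\eps',d)\ge(\eps^2-\eps'^2)/q^2$ is at least
of order $d^{\,2}$ for every fixed $\eps'<\eps$.

The factor in \eqref{m1} is unbounded as $\eps\to1$. To remove this defect we use
the H\"older lower bound, which appears without truncation in \cite{CWZ}. With
$\alpha=1-\eps^2$, put
\[
N'(\eps,d)=\inf_{B:\ Z_B(1)\ge2\alpha}\ \max\left\{1+m(B),\ \sup_{\tau>1}
\left(\frac{\alpha^\tau}{Z_B(\tau)}\right)^{1/(\tau-1)}\right\},
\]
where $\inf\emptyset=\infty$.

\begin{thm}\label{t:all}
There is an absolute constant $c>0$ such that, for every tensor product problem,
every $d\in\N$ and every $\eps\in(0,1)$,
\[
c\,\ln\navg(\eps,d)\le\ln\min\{N(\eps,d),N'(\eps,d)\}\le14\,\ln\navg(\eps,d).
\]
\end{thm}

{\bf Proof.} Write $n=\navg(\eps,d)$, and take $A\subset B$ as in \eqref{box}.
If $Z_B(1)<2\alpha$ then $\eta_B<\frac12$, and step 1 above, with $L>\ln2$ in
\eqref{crude}, gives $N\le n^{14}$. Otherwise we use H\"older's inequality
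\[
\alpha\le P_d(A)\le n^{1-1/\tau}Z_B(\tau)^{1/\tau},\qquad\tau>1,
\]
and $1+m(B)\le n$, and obtain $N'\le n$.

For the lower bound, recall that $N\ge n$. Let $B$ be any box with
$Z_B(1)\ge2\alpha$, and let $e^R$ be the maximum in the definition of $N'$. If
$m(B)=0$ then $n=1$. Otherwise Lemma \ref{l:small} applies to
$P=P_d(\,\cdot\mid B)$, $m=m(B)$ and $\beta=\alpha/Z_B(1)$. It gives
$\ln n\le\ln n_P(1-\beta)\le CR$. \hfill$\Box$
\bigskip

Both theorems hold for each pair $(\eps,d)$. They therefore cover the absolute
error criterion as well, after $\eps$ is divided by the initial error
$\prod_{k\le d}\Lambda(k)^{1/2}$.

\subsection{Weak Tractability}

Define the tails
\[
\theta_k(x)=\sum_{j>x}p_k(j).
\]
As in \cite{Kh1}, we use the variables $U_k(z)=-\ln p_k(z_k)$, which are
independent under $P_d$. Separating the indices $j\le x$ from the others gives
\begin{equation}\label{Utail}
P_d(U_k>y)\le\theta_k(x)+xe^{-y}\qquad\mbox{for }x,y>0 .
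\end{equation}

\begin{thm}\label{t:wt}
Consider an arbitrary tensor product problem $S$, and let $s,t>0$.
\begin{itemize}
\item $S$ is $(s,t)$-weakly tractable iff for every $\delta>0$, with
\[
M_d=\exp(\delta d^{\,t})\quad\mbox{and}\quad
\g_d=\frac{t\ln d}{s\,\delta\,d^{\,t}},
\]
we have
\begin{align}
&\lim_{d\to\infty}d^{\,2t/s}\sum_{k=1}^d\theta_k(M_d)=0,\label{W1}\\
&\lim_{d\to\infty}\frac1{\ln d}\sum_{k=1}^d\ln\sum_{j\le M_d}p_k(j)^{1-\g_d}=0.
\label{W2}
\end{align}
\item If $S$ is $(s,t)$-weakly tractable then
\begin{equation}\label{ent}
\lim_{d\to\infty}d^{-t}\sum_{k=1}^d\E\min(U_k,d^{\,t})=0 .
\end{equation}
\item $S$ is uniformly weakly tractable iff
\begin{equation}\label{U}
\sum_{k=1}^d\sum_{j}p_k(j)\ln^r\frac1{p_k(j)}=O(d^{\,a})
\quad\mbox{for all $r\in\N$ and $a>0$}.
\end{equation}
\end{itemize}
\end{thm}

{\bf Proof.} Put $\eps_d=d^{-t/s}$. Then $(s,t)$-weak tractability is equivalent
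to
\begin{equation}\label{diag}
\ln\navg(\eps_d,d)=o(d^{\,t}).
\end{equation}
Indeed, \eqref{diag} is a special case of the definition. Conversely, for
$D=\max(d,\lceil\eps^{-s/t}\rceil)$ we have $\navg(\eps,d)\le\navg(\eps_D,D)$ and
$D^t\le2^t(\eps^{-s}+d^{\,t})$.

Given $\delta$, let $B$ be the box of all $z$ with $\max_kz_k\le M_d$. The sum in
\eqref{W2} equals $\ln Z_B(1-\g_d)\ge\ln P_d(B)$. Under \eqref{W1} the right side
tends to zero, so only an upper estimate is at issue in \eqref{W2}.
\medskip

1. \emph{Sufficiency of \eqref{W1} and \eqref{W2}.} For large $d$, \eqref{W1}
gives $P_d(B)\ge1-\eps_d^2/2$. We use $\navg\le N$ with this box and
$\tau=1-\g_d$, and obtain
\[
\ln\navg(\eps_d,d)\le\frac{\ln Z_B(1-\g_d)+\ln(2/\eps_d^2)}{\g_d}
=(2\delta+o(1))\,d^{\,t}.
\]
Since $\delta$ is arbitrary, \eqref{diag} follows.
\medskip

2. \emph{Necessity of \eqref{W1} and \eqref{W2}.} Fix $c\in(0,1]$. By
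tractability, $\navg(c\eps_d,d)\le M_d$ for large $d$. A lower set with at most
$M_d$ points lies in $B$. Thus $P_d(B)\ge1-c^2\eps_d^2$ and
\[
\sum_{k=1}^d\theta_k(M_d)\le-\ln P_d(B)\le2c^2\eps_d^2 .
\]
As $c$ is arbitrary, this is \eqref{W1}.

Now let $P=P_d(\,\cdot\mid B)$, $\eta=\eps_d^2$, $n=\navg(\eps_d,d)$, $m=dM_d$
and $\tau=1-\g_d$. Since $B$ contains an optimal set, $n_P(\eta)\le n$. By
\eqref{diag},
\[
(2nm)^{1-\tau}=d^{\,t/s+o(1)},\qquad\eta^{-2\tau/3}=d^{\,4t/(3s)+o(1)} .
\]
So Lemma \ref{l:cut}(b) applies for large $d$. It gives
$Z_B(\tau)\le Z(\tau)\le3n^{\g_d}=d^{\,o(1)}$, which proves \eqref{W2}.
\medskip

3. \emph{Necessity of \eqref{ent}.} Splitting along an optimal set gives
\[
P_d\Big(\sum_{k\le d}U_k>\delta d^{\,t}\Big)
\le\eps_d^2+\navg(\eps_d,d)\,e^{-\delta d^{\,t}}\to0
\]
for each $\delta>0$. Hence $\prod_{k\le d}\E e^{-U_k/d^{\,t}}\to1$, and so
$\sum_{k\le d}\E(1-e^{-U_k/d^{\,t}})\to0$. It remains to use
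$1-e^{-x}\ge\frac12\min(x,1)$.
\medskip

4. \emph{Uniform weak tractability.} The left side of \eqref{U} is
$\sum_{k\le d}\E U_k^r$. Assume \eqref{U}. Expanding the power and using
independence,
\[
\E\Big(\sum_{k\le d}U_k\Big)^r
\le\sum_{\Pi}\ \prod_{I\in\Pi}\ \sum_{k\le d}\E U_k^{\#I}=O(d),
\]
where $\Pi$ runs over the partitions of $\{1,\dots,r\}$. The set
$\{\sum_kU_k\le y\}$ has at most $e^y$ points. By Markov's inequality,
\[
\ln\navg(\eps,d)\le C_r\,d^{\,1/r}\eps^{-2/r}\le C_r\,(d^{\,2/r}+\eps^{-4/r})
\]
for every $r$. This is uniform weak tractability.

Conversely, fix $r$ and $t$, and take $s=2/(r+1)$. For $y\ge2d^{\,t}$ let
$D=\lfloor(y/2)^{1/t}\rfloor\ge d$. We use \eqref{Utail} with $x=\exp(D^t)$, and
\eqref{W1} in dimension $D$ with $\delta=1$. This gives
\[
\sum_{k\le d}P_d(U_k>y)\le C\,y^{-r-1},
\]
with $C$ independent of $d$ and $y$. Together with \eqref{ent} we obtain
\[
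\sum_{k\le d}\E U_k^r\le(2d^{\,t})^{r-1}\sum_{k\le d}\E\min(U_k,2d^{\,t})+O(1)
=O(d^{\,tr}).
\]
Since $t$ is arbitrary, \eqref{U} holds. \hfill$\Box$
\bigskip

The criterion becomes much simpler if the coordinates are ordered by importance.

\begin{cor}\label{c:ord}
Suppose that $\bb(k,j)$ is non-increasing in $k$ for each $j$. Then $S$ is weakly
tractable iff
\[
\lim_{k\to\infty}\bb(k,2)=0\quad\mbox{and}\quad
\lim_{d\to\infty}d^{\,2}\sum_{k=1}^d\ \sum_{j>e^d}\bb(k,j)=0 .
\]
\end{cor}

{\bf Proof.} Here $p_k(j)\le\bb(k,j)\le p_k(j)/p_1(1)$.

Necessity. The second condition is \eqref{W1} with $s=t=\delta=1$. The first
follows from
\[
\navg(\eps,d)\ge\frac{1-\eps^2}{\prod_{k\le d}p_k(1)}
\ge(1-\eps^2)\big(1+\bb(d,2)\big)^d .
\]

Sufficiency. For integers $1\le y\le d$, monotonicity gives
\[
\frac1d\sum_{k\le d}\theta_k(e^y)\le\frac1y\sum_{k\le y}\sum_{j>e^y}\bb(k,j),
\]
and the right side is $o(y^{-3})$ as $y\to\infty$. This proves \eqref{W1} for
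$\delta\le1$, and hence for all $\delta$. By \eqref{Utail} it also shows that
\[
f_d(y):=\frac1d\sum_{k\le d}P_d(U_k>y)\le C(1+y)^{-3}
\qquad\mbox{for }0\le y\le d .
\]
Dominated convergence gives $p_k(1)\to1$. So $f_d(y)\to0$ for each $y>0$, and
$\int_0^df_d(y)\,dy\to0$.

Write $M=M_d$ and $\g=\g_d$, so that $M^\g=d$. The sum in \eqref{W2} is at most
\[
\sum_{k\le d}\sum_{j\le M}p_k(j)\big(p_k(j)^{-\g}-1\big).
\]
Split the terms according to whether $-\ln p_k(j)$ is at most $1/\g$, lies
between $1/\g$ and $\frac32\ln M$, or is larger. In the first range use
$e^x-1\le2x$ for $0\le x\le1$. For large $d$ we get the bound
\[
2\g d\int_0^df_d(y)\,dy+d^{\,5/2}f_d(1/\g)+d^{\,5/2}M^{-1/2}=o(\ln d).
\]
Thus \eqref{W2} holds. \hfill$\Box$

\section{Multivariate Approximation and Korobov Kernels}\label{s5}

Let ${\rm APP}$ be the problem of $L_2$-approximation on $[0,1]^d$ for the
zero-mean Gaussian measure with covariance kernel
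\[
\prod_{k=1}^d\Big(1+2g_k\sum_{j=1}^\infty j^{-2r_k}\cos(2\pi j(x_k-y_k))\Big).
\]
We assume only that $0<g_k\le1$ and $r_k>\frac12$. The univariate eigenvalues are
$\lam(k,1)=1$ and $\lam(k,2j)=\lam(k,2j+1)=g_kj^{-2r_k}$, see
\cite[Section 5]{LPW}. With $\zeta$ the Riemann zeta function, put
\[
\sigma_k=2r_k-1,\qquad\zeta_k=\zeta(2r_k),\qquad
w_k=\frac{2g_k\zeta_k}{1+2g_k\zeta_k}.
\]
Then $\max(1,1/\sigma_k)\le\zeta_k\le1+1/\sigma_k$, and
\[
p_k(1)=1-w_k,\qquad p_k(2j)=p_k(2j+1)=\frac{w_k}{2\zeta_k}\,j^{-1-\sigma_k}.
\]

\begin{thm}\label{t:kor}
Let $s,t>0$. Then ${\rm APP}$ is $(s,t)$-weakly tractable iff
\begin{equation}\label{K1}
\lim_{d\to\infty}d^{-t}\sum_{k=1}^dw_k\Big(\min(\zeta_k,d^{\,t})
+\ln\frac1{w_k}\Big)=0
\end{equation}
and
\begin{equation}\label{K2}
\lim_{d\to\infty}d^{\,2t/s}\sum_{k=1}^dw_k\exp(-\delta\sigma_kd^{\,t})=0
\quad\mbox{for all }\delta>0 .
\end{equation}
\end{thm}

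{\bf Proof.} Comparing sums with integrals and using
$1\le\sigma_k\zeta_k\le e^{\sigma_k}$, we get
\[
w_k(ex)^{-\sigma_k}\le\theta_k(x)\le w_k(x/4)^{-\sigma_k}\qquad\mbox{for }x\ge6 .
\]
So \eqref{K2} is equivalent to the validity of \eqref{W1} for all $\delta$.
\medskip

Necessity. We deduce \eqref{K1} from \eqref{ent}. The event $z_k\ge2$ has
probability $w_k$. On it $U_k\ge\ln(1/w_k)$, whence
\[
\E\min(U_k,d^{\,t})\ge w_k\ln(1/w_k)-d^{\,t}e^{-d^{\,t}} .
\]
On the same event $U_k\ge\ln(2j)$, where $j=\lfloor z_k/2\rfloor$. For $x\ge1$,
the conditional probability of $j\le x$ is at most $(1+\ln x)/\zeta_k$. If
$\zeta_k>2$, take $\ln x=\zeta_k/2-1$; if $\zeta_k\le2$, use $U_k\ge\ln2$. In both
cases $P_d(U_k\ge\zeta_k/3)\ge w_k/2$. Thus
$\E\min(U_k,d^{\,t})\ge\frac16w_k\min(\zeta_k,d^{\,t})$, and \eqref{K1} follows.
\medskip

Sufficiency. We verify \eqref{W2}. Write $M=M_d$ and $\g=\g_d$, and let $d$ be so
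large that $d^{-t}\le\g\le\frac14$. Note that $M^\g=d^{\,t/s}$.

Consider first the coordinates with $\sigma_k\le4\g$. For them
$\exp(-\frac\delta4\sigma_kd^{\,t})\ge d^{-t/s}$. By \eqref{K2}, their weights
$w_k$ add up to at most $d^{-t/s}$ for large $d$. By H\"older's inequality, their
contribution to the sum in \eqref{W2} is at most
\[
\sum_{k\le d:\ \sigma_k\le4\g}\ \sum_{2\le j\le M}p_k(j)^{1-\g}
\le(dM)^\g\,d^{-(1-\g)t/s}=O(1).
\]

Now let $\sigma_k>4\g$ and put $u=\g(1+1/\sigma_k)$. Then $u\le\frac12$ and
$\g\zeta_k\le u\le2\g\zeta_k$. In particular $\zeta_k\le d^{\,t}$. The function
$x|\zeta'(1+x)|/\zeta(1+x)$ is bounded on $(0,\infty)$. Hence
\begin{align*}
\sum_{j\ge2}p_k(j)^{1-\g}
&=w_k^{1-\g}(2\zeta_k)^\g\,\frac{\zeta(1+\sigma_k(1-u))}{\zeta(1+\sigma_k)}\\
&\le w_k^{1-\g}e^u(1-u)^{-C}\le w_k^{1-\g}(1+C\g\zeta_k).
\end{align*}
We also have $(1-w_k)^{1-\g}\le1-w_k+\g w_k$. If $w_k\ge e^{-1/\g}$ then
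$w_k^{-\g}\le1+2\g\ln(1/w_k)\le3$, and otherwise $w_k^{1-\g}\le e^{1-1/\g}$. In
both cases
\[
\ln\sum_jp_k(j)^{1-\g}\le C\g\,w_k\Big(\zeta_k+\ln\frac1{w_k}\Big)+Ce^{-1/\g}.
\]
By \eqref{K1}, these coordinates contribute at most
$o(\g d^{\,t})+Cde^{-1/\g}=o(\ln d)$. So Theorem \ref{t:wt} applies.
\hfill$\Box$
\bigskip

As an illustration, let $g_k=k^{-\beta}$ and $2r_k=1+k^{-c}$ with $\beta\ge0$ and
$c>0$. Then $\zeta_k$ is of order $k^c$, and $w_k$ is of order $k^{-a}$ with
$a=\max(0,\beta-c)$. Take $s=t=1$.
\begin{itemize}
\item For $c<1$, weak tractability holds iff $\beta>2c$. Indeed, \eqref{K2} is
automatic and \eqref{K1} means $a>c$.
\item For $c\ge1$, weak tractability holds iff $\beta>1+3c$. Indeed, the sum in
\eqref{K2} is of order $d^{\,(1-a)/c}$ if $a>1$, and is bounded away from zero if
$a\le1$. So \eqref{K2} means $a>1+2c$, which implies \eqref{K1}.
\end{itemize}
The critical decay of the weights therefore jumps from $2$ to $4$ at $c=1$.

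\section{Comparison with Earlier Criteria}\label{s6}

For Korobov kernels with $\inf_kr_k>\frac12$, condition \eqref{K2} always holds,
and \eqref{K1} reduces to
\[
\sum_{k\le d}g_k\Big(1+\ln\frac1{g_k}\Big)=o(d^{\,t}).
\]
This extends the weak tractability results for Korobov kernels in
\cite[Theorem 9]{LPW} and \cite{CWZ} to non-monotone weights. The example at the
end of Section \ref{s5} satisfies neither \eqref{old} nor the assumptions of
\cite{CWZ}.

Weak tractability does not require any power sum with $\tau<1$ to be finite. Take
\[
\bb(k,j)=k^{-\beta}\,j^{-1}(1+\ln j)^{-a}\qquad\mbox{for }j\ge2,
\]
with $\beta>0$ and $a>1$. All inner sums in \eqref{old} diverge. By Corollary
\ref{c:ord}, weak tractability holds iff $a>3+\max(0,1-\beta)$.

Finally, the known criteria and Theorem \ref{t:kor} may suggest that \eqref{W2}
can be replaced by the entropy condition \eqref{ent}. In general it cannot. Let
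$p_k(1)=1$ for $k<16$. For $k\ge16$ let $p_k(1)=1-1/k$, and spread the remaining
mass evenly over $\lceil\exp(k/\ln\ln k)\rceil$ indices. Take $s=t=1$. The sum in
\eqref{W1} vanishes for large $d$. The entropy $\E U_k$ tends to zero, so
\eqref{ent} holds.

However, for $\delta=1$ and large $d$, all terms in \eqref{W2} are non-negative,
and those with $d/2\le k\le d$ satisfy
\[
\sum_jp_k(j)^{1-\g_d}\ge1+\frac{E_d-1}d,\qquad
E_d=\exp\Big(\frac{\ln d}{2\ln\ln d}\Big).
\]
The sum in \eqref{W2} is thus at least $(\frac12+o(1))E_d$, which grows faster
than $\ln d$. This problem is not weakly tractable.

\end{document}
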